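\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\D}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wr}{\mathrm{Wr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Herm}{Herm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The real Wishart spiked model of finite rank\\ and Painlev\'e II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real Wishart matrices whose covariance has $r$ eigenvalues in the critical window of the Baik--Ben Arous--P\'ech\'e transition. For every $r$ and every aspect ratio, we express the limiting distribution of the largest eigenvalue explicitly through the Hastings--McLeod solution $u$ of Painlev\'e II. Such a formula was known only for $r=1$, by work of Mo. Ours is a Fourier integral of the square root of an $(r+1)\times(r+1)$ Wronskian. For $r=1$ the square root can be extracted, and the distribution becomes a single contour integral of a solution of $\varphi_{xx}=\frac14(x+y^2+2uy+3u^2)\varphi$. This also connects the Bloemendal--Vir\'ag equation at $\beta=1$ with a Lax pair of Painlev\'e II. The main step is a quadratic identity between the real model of rank $r$ and the complex model of rank $r+1$.
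\end{abstract}

\section{Introduction}

Let $X$ be an $N\times M$ matrix whose columns are independent centered Gaussian vectors with covariance $\Sigma$, either real ($\beta=1$) or complex ($\beta=2$). Let $\lambda_{\max}$ be the largest eigenvalue of the Wishart matrix $\frac1M XX^*$, and put $\gamma=\sqrt{M/N}$. In Johnstone's spiked model of rank $r$ \cite{J}, the eigenvalues of $\Sigma$ are $1+\tau_1,\dots,1+\tau_r,1,\dots,1$. If all $\tau_j$ stay below $\gamma^{-1}$, then $\lambda_{\max}$ has Tracy--Widom fluctuations. A spike above $\gamma^{-1}$ pulls $\lambda_{\max}$ out of the Marchenko--Pastur bulk. In the critical regime between the two, new distributions appear. They were found for $\beta=2$ by Baik, Ben Arous and P\'ech\'e \cite{BBP}.

Let $u$ be the Hastings--McLeod solution \cite{HM},
\[
u''=xu+2u^3,\qquad u(x)\sim \mathrm{Ai}(x)\ \ (x\to+\infty),\qquad u(x)\sim\sqrt{-x/2}\ \ (x\to-\infty).
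\]
It is positive and satisfies $u'^2-xu^2-u^4=\int_x^\infty u^2$. With $E(x)=\exp(-\int_x^\infty u)$, the Tracy--Widom distributions \cite{TW1,TW2} are
\[
TW_2(x)=\exp\Big(-\int_x^\infty(s-x)u(s)^2\,\D s\Big),\qquad TW_1(x)=\sqrt{TW_2(x)E(x)} .
\]
The existence of the critical limit in the real case is due to Bloemendal and Vir\'ag.

\begin{theorem}[\cite{BV1}; Theorems 1.2, 1.3 and 1.6 of \cite{BV2}]\label{thm:BV}
Let $\beta\in\{1,2\}$ and $r\ge1$. There is a continuous function $F_\beta(x;w_1,\dots,w_r)$ on $\R^{r+1}$ which is a distribution function in $x$, is symmetric and nondecreasing in the $w_j$, and tends to $TW_\beta(x)$ as all $w_j\to+\infty$. Writing $F_\beta(x;W)$ when the $w_j$ are the eigenvalues of a matrix $W$, it has the following properties.
\begin{enumerate}
\item If $N,M\to\infty$ and $M^{1/3}(1+\gamma)^{-2/3}(1-\gamma\tau_j)\to w_j$ for each $j$, then
\[
\mathbb P\Big(\big(\lambda_{\max}-(1+\gamma^{-1})^2\big)\frac{\gamma M^{2/3}}{(1+\gamma)^{4/3}}\le x\Big)\to F_\beta(x;w_1,\dots,w_r).
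\]
\item Let $H_\beta$ be an $n\times n$ GOE ($\beta=1$) or GUE ($\beta=2$) matrix, with density proportional to $e^{-\beta\tr H^2/4}$. If $W_n\to W$ are $r\times r$ real symmetric, respectively Hermitian, matrices, then
\[
\mathbb P\Big(H_\beta+\sqrt n\,(I-n^{-1/3}W_n)\oplus0\ \le\ 2\sqrt n+n^{-1/6}x\Big)\to F_\beta(x;W).
\]
\end{enumerate}
\end{theorem}

Here $H\le z$ means that all eigenvalues of $H$ are at most $z$. In the complex case the limit has a Painlev\'e formula in every rank. Following Baik and Rains \cite{BR}, define $f(x,w)$ and $g(x,w)$ by
\begin{equation}\label{eq:laxw}
\p_w\binom fg=\begin{pmatrix}u^2&-wu-u'\\-wu+u'&w^2-x-u^2\end{pmatrix}\binom fg,\qquad f(x,0)=g(x,0)=E(x).
\end{equation}
We write $\Delta(w)=\prod_{a<b}(w_b-w_a)$.

\begin{theorem}[Baik \cite{Baik}, where $u$ and $g$ have the opposite sign]\label{thm:Baik}
We have
\begin{equation}\label{eq:laxx}
f_x=ug,\qquad g_x=uf-wg,\qquad g(x,-w)=e^{xw-w^3/3}f(x,w),
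\end{equation}
and for every $r\ge0$,
\begin{equation}\label{eq:Baik}
F_2(x;w_0,\dots,w_r)=TW_2(x)\,\frac{\det\big((w_a+\p_x)^kf(x,w_a)\big)_{a,k=0}^r}{\Delta(w)} .
\end{equation}
\end{theorem}

Much less is known in the real case. Bloemendal and Vir\'ag characterize $F_1$ by a random Schr\"odinger operator, by a diffusion, and by a parabolic equation in $r+1$ variables. For $r=1$ the equation is
\begin{equation}\label{eq:PDE}
F_x+\frac2\beta F_{ww}+(x-w^2)F_w=0 .
\end{equation}
They solved \eqref{eq:PDE} in terms of Painlev\'e II for $\beta=2,4$, and pointed out that such a connection was missing for $\beta=1$ \cite{BV1}. The later work of Rumanov \cite{R} and of Wang and Xu \cite{WX} on this equation concerns even $\beta$.

The closest earlier result is that of Mo \cite{Mo}, who obtained a Painlev\'e formula for $F_1$ in rank one, by an asymptotic analysis with $\gamma\to1$ and $N$ even. It is a contour integral, with an unspecified constant in front. The integrand contains iterated Airy integrals and the square root of a $3\times3$ determinant, whose entries are built from five solutions of $4\times4$ linear systems. We know of no explicit formula for $r\ge2$.

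In this paper we give a formula for every $r$, with all constants explicit, and a much simpler formula for $r=1$.

\section{Statement of results}

Let $\Sym_r$, $\Skew_r$ and $\Herm_r$ be the spaces of real symmetric, real antisymmetric and Hermitian $r\times r$ matrices. Each carries the Lebesgue measure in the real and imaginary parts of its independent entries. We write $\|A\|$ for the operator norm, $|A|^2=\tr AA^*$, and $d=r(r+1)/2$.

For $\operatorname{Re}\eta>0$ put
\[
\Psi(x,\eta)=\int_\R e^{-\eta w}g(x,w)\,\D w .
\]
Fix $c>0$. Let $S\in\Sym_r$ have eigenvalues $s_1<\dots<s_r$, and set $s_0=-\infty$, $s_{r+1}=+\infty$. Define
\begin{equation}\label{eq:Wr}
\mathcal W(x,S)=\frac{(-2\pi i)^d}{2\pi^{r+1}}\,
\det\left(\p_x^k\int_{s_a}^{s_{a+1}}\frac{\Psi(x,c+i\sigma)\,\D\sigma}{\prod_{j=1}^r|\sigma-s_j|^{1/2}}\right)_{a,k=0}^r .
\end{equation}

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $x\in\R$. The function $\mathcal W(x,\cdot)$ extends to a real-analytic, rapidly decreasing function on $\Sym_r$. It has a unique real-analytic square root that is positive at $S=0$. With this square root, for every $W\in\Sym_r$,
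\begin{equation}\label{eq:main}
F_1(x;W)=\frac{\sqrt{TW_2(x)}}{2^r(2\pi)^d}\;e^{\frac16\tr W^3-\frac{x+c}2\tr W}\int_{\Sym_r}e^{-\frac i2\tr SW}\sqrt{\mathcal W(x,S)}\;\D S .
\end{equation}
\end{theorem}

By Theorem \ref{thm:BV}, this is the critical limit law of the real spiked model for every finite rank, with no condition on $M/N$ or on the parity of $N$. Since $\mathcal W$ depends only on the eigenvalues of $S$, the integral in \eqref{eq:main} is $r$-fold when all the $w_j$ are equal.

In rank one the square root solves a Schr\"odinger equation.

\begin{theorem}\label{thm:one}
For $|\arg y|<\pi/4$, the equation
\begin{equation}\label{eq:schr}
\varphi_{xx}=\tfrac14\big(x+y^2+2u(x)y+3u(x)^2\big)\varphi
\end{equation}
has exactly one solution $\varphi(x,y)$ such that
\begin{equation}\label{eq:bc}
\varphi\to0\ \ (x\to-\infty),\qquad
\varphi\sim\sqrt{2\pi}\,x^{-1/4}e^{\frac13x^{3/2}+\frac12y^2x^{1/2}}\ \ (x\to+\infty).
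\end{equation}
This solution extends to an entire function of $y$ and satisfies
\begin{equation}\label{eq:schry}
\varphi_y=2(y-u)\varphi_x+u'\varphi .
\end{equation}
For all $x,w\in\R$ and $c>0$,
\begin{equation}\label{eq:one}
F_1(x;w)=\sqrt{TW_2(x)}\;e^{\frac{w^3}6-\frac{xw}2}\,\frac1{4\pi i}\int_{c-i\infty}^{c+i\infty}e^{-\eta w/2}\,\varphi(x,\sqrt\eta)\,\D\eta .
\end{equation}
\end{theorem}

Equations \eqref{eq:schr} and \eqref{eq:schry} are a scalar form of the Jimbo--Miwa Lax pair \cite{JM} for Painlev\'e II. In Section \ref{se:PDE} we show how they give \eqref{eq:PDE} at $\beta=1$.

Both theorems are deduced from the following identity.

\begin{theorem}\label{thm:conv}
For $V\in\Sym_r$ let $\widehat V=V\oplus0\in\Sym_{r+1}$. For all $x$ and $V$,
\begin{equation}\label{eq:conv}
\int_{\Sym_r}e^{-\tr VB^2}F_1(x;V+B)\,F_1(x;V-B)\,\D B
=\int_{\Skew_{r+1}}e^{-\tr\widehat VKK^T}F_2(x;\widehat V+iK)\,\D K,
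\end{equation}
and both integrals are finite.
\end{theorem}

\begin{remark}
Theorem \ref{thm:conv} extends to spiked real ensembles the identity $TW_1(x)^2=F_2(x;0)$ of \cite{BR,BBP}, which is the limit $V\to+\infty$ of the case $r=1$.
\end{remark}

\begin{remark}
For $r\ge2$ we do not remove the square root from \eqref{eq:main}. The results concern the largest eigenvalue only.
\end{remark}

Several ingredients of the proof come from earlier work. The passage from a real spike to an average of $\det(t-H)^{-1/2}$ is that of Mo \cite{Mo} and Wang \cite{Wa}; see also \cite{BE}. The first-order operator in Lemma \ref{le:dual} is the device that relates orthogonal to unitary ensembles in \cite{AFNM,Wi,Mo}. That lemma is a Gaussian version of a transformation of Dixon \cite{D}. Its use to square an orthogonal ensemble follows the superposition argument of Forrester and Rains \cite{FR}. The new step is to combine these into an identity between spiked distribution functions. Its limit needs only Theorem \ref{thm:BV} and a crude tail bound, and no asymptotics of orthogonal polynomials.

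Section \ref{se:finite} proves the exact finite-size form of \eqref{eq:conv}, and Section \ref{se:limit} takes its limit. Theorem \ref{thm:main} is proved in Section \ref{se:wr} and Theorem \ref{thm:one} in Section \ref{se:one}.

\section{An exact identity for Gaussian ensembles}\label{se:finite}

In this section $n$ is even, $m=n-r-1\ge1$, and $z<c$ are any real numbers. The letter $\kappa$ denotes nonzero constants that depend only on $n$ and $r$. For a positive semidefinite matrix $A$ of size at most $r+1$, put
\[
p_\beta(A)=\mathbb P(H_\beta+A\oplus0\le z).
\]

\subsection{Bordered matrices}

Let $S\in\Sym_r$ have eigenvalues $s_1<\dots<s_r$, and let $J_a=(s_a,s_{a+1})$ for $0\le a\le r$. For $(b,b_0)\in\R^r\times\R$ let
\[
\widetilde S=\begin{pmatrix}S&b\\b^T&b_0\end{pmatrix},
\]
with eigenvalues $\sigma_0\le\dots\le\sigma_r$. We need the following classical change of variables.

\begin{lemma}\label{le:border}
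If $\psi_0,\dots,\psi_r$ are bounded and integrable on $\R$, then
\[
\int\frac{\det(\psi_k(\sigma_a))_{a,k=0}^r}{\Delta(\sigma)}\,\D b\,\D b_0
=\det\left(\int_{J_a}\frac{\psi_k(\sigma)\,\D\sigma}{\prod_j|\sigma-s_j|^{1/2}}\right)_{a,k=0}^r .
\]
\end{lemma}

\begin{proof}
We may take $S$ diagonal. Then
\[
b_j^2=-\frac{\prod_a(s_j-\sigma_a)}{\prod_{l\ne j}(s_j-s_l)},\qquad b_0=\sum_a\sigma_a-\sum_js_j .
\]
These formulae map $J_0\times\dots\times J_r$ bijectively onto the set of $(b_1^2,\dots,b_r^2,b_0)$ with all $b_j^2>0$. The Jacobian is a Cauchy--Vandermonde determinant, of modulus $\Delta(\sigma)/\Delta(s)$. Also $\prod_j|b_j|=\prod_{a,j}|\sigma_a-s_j|^{1/2}/\Delta(s)$. Summing over the signs of the $b_j$, the measure $\D b\,\D b_0$ becomes $\Delta(\sigma)\prod_{a,j}|\sigma_a-s_j|^{-1/2}\D\sigma$. Now integrate the determinant row by row.
\end{proof}

Put $T=cI+iS$ and $\Xi=cI+i\widetilde S$, with eigenvalues $t_j=c+is_j$ and $\xi_a=c+i\sigma_a$. We have $\tr\Xi^2=\tr T^2+(c+ib_0)^2-2|b|^2$. Hence, for bounded $G$,
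\begin{equation}\label{eq:avg}
\mathcal I[G]:=\frac{\int G(\Xi)e^{\tr\Xi^2/4}\,\D b\,\D b_0}{\int e^{\tr\Xi^2/4}\,\D b\,\D b_0}
=\kappa\int G(\Xi)\,e^{(c+ib_0)^2/4-|b|^2/2}\,\D b\,\D b_0 .
\end{equation}

\subsection{The square of an orthogonal ensemble}

For real $\lambda<c$ define, with principal branches,
\[
P(\lambda)=\prod_{j=1}^r(t_j-\lambda),\qquad v(\lambda)=e^{-\lambda^2/4}\prod_{j=1}^r(t_j-\lambda)^{-1/2}.
\]
Note that $Pv^2=e^{-\lambda^2/2}$ is the GUE weight.

\begin{lemma}\label{le:dual}
For $\mu_1,\dots,\mu_n<c$,
\[
\det\Big(\int_{-\infty}^{\mu_l}\lambda^kv(\lambda)\,\D\lambda\Big)_{1\le l\le n,\ 0\le k<n}
=\kappa\,\Delta(\mu)\prod_{l=1}^n(Pv)(\mu_l)\;\mathcal I\Big[\prod_{l=1}^n\det(\Xi-\mu_l)^{-1}\Big].
\]
\end{lemma}

\begin{proof}
Let $Q=(P'-\lambda P)/2$. It has degree $r+1$ and leading coefficient $q=\pm\frac12$. Put $\mathcal Dh=Ph'+Qh$. Then $(Pvh)'=v\,\mathcal Dh$, so that for $h$ of polynomial growth
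\begin{equation}\label{eq:prim}
(Pvh)(\mu)=\int_{-\infty}^\mu v\,\mathcal Dh\,\D\lambda .
\end{equation}
We choose $n$ functions $h$ for which $\mathcal Dh$ is a polynomial of degree less than $n$. The first $m$ are $h=\lambda^k$, $0\le k<m$. For these $\mathcal Dh$ has degree $k+r+1$ and leading coefficient $q$. The other $r+1$ are
\[
C_a(\lambda)=\int_{J_a}\frac{\omega(\xi)}{\xi-\lambda}\,\D\sigma,\qquad
\xi=c+i\sigma,\qquad \omega(\xi)=e^{\xi^2/4}\prod_j|\sigma-s_j|^{-1/2}.
\]
On $J_a$, the function $\omega$ is a constant multiple of a branch of $e^{\xi^2/4}P(\xi)^{-1/2}$. Therefore $(P\omega)'=(P'-Q)\omega$, and $P\omega$ vanishes at both ends of $J_a$. Adding $0=\int_{J_a}\p_\xi\big(P\omega/(\xi-\lambda)\big)\D\sigma$ to $\mathcal DC_a$ gives
\[
\mathcal DC_a(\lambda)=\int_{J_a}\left[\frac{P(\lambda)-P(\xi)-P'(\xi)(\lambda-\xi)}{(\lambda-\xi)^2}-\frac{Q(\lambda)-Q(\xi)}{\lambda-\xi}\right]\omega(\xi)\,\D\sigma .
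\]
The bracket is a polynomial in $(\xi,\lambda)$ of total degree $r$, with top part $-q\sum_{k=0}^r\xi^k\lambda^{r-k}$. Its matrix of coefficients is thus anti-triangular, with determinant $\pm q^{r+1}$.

It follows that the coefficient matrix of our $n$ polynomials $\mathcal Dh$ is block triangular. By Lemma \ref{le:border}, its determinant is
\begin{equation}\label{eq:coef}
\pm q^n\det\Big(\int_{J_a}\xi^k\omega\,\D\sigma\Big)_{a,k=0}^r=\kappa\int e^{\tr\Xi^2/4}\,\D b\,\D b_0\ne0 .
\end{equation}
By \eqref{eq:prim}, the determinant in the lemma, multiplied by \eqref{eq:coef}, equals $\prod_l(Pv)(\mu_l)$ times the determinant of the values $h(\mu_l)$. The Cauchy--Vandermonde identity reads
\[
\det\Big(1,\mu_l,\dots,\mu_l^{m-1},\frac1{\xi_0-\mu_l},\dots,\frac1{\xi_r-\mu_l}\Big)_{l=1}^n=\pm\frac{\Delta(\mu)\Delta(\xi)}{\prod_{a,l}(\xi_a-\mu_l)} .
\]
Together with Lemma \ref{le:border}, it shows that the determinant of the $h(\mu_l)$ is
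\[
\kappa\,\Delta(\mu)\int e^{\tr\Xi^2/4}\prod_l\det(\Xi-\mu_l)^{-1}\,\D b\,\D b_0 .
\]
Dividing by \eqref{eq:coef} proves the lemma.
\end{proof}

\begin{proposition}\label{pro:square}
We have
\begin{equation}\label{eq:square}
\Big(\mathbb E\Big[1_{H_1\le z}\prod_{j=1}^r\det(t_j-H_1)^{-1/2}\Big]\Big)^2
=\kappa\;\mathcal I\Big[\,\mathbb E\Big[1_{H_2\le z}\prod_{a=0}^r\det(\xi_a-H_2)^{-1}\Big]\Big],
\end{equation}
where the principal square root is taken for each eigenvalue of $t_j-H_1$.
\end{proposition}

\begin{proof}
The expectation on the left is $\kappa Z$, where $Z=\int_{\lambda_1<\dots<\lambda_n\le z}\Delta(\lambda)\prod_lv(\lambda_l)\,\D\lambda$. For $0\le j,k<n$ put
\[
G_{jk}=\int_{-\infty}^z\mu^kv(\mu)\int_{-\infty}^\mu\lambda^jv(\lambda)\,\D\lambda\,\D\mu,\qquad \nu_j=\int_{-\infty}^z\lambda^jv\,\D\lambda .
\]
De Bruijn's formula \cite{dB} gives $Z=\operatorname{Pf}(G-G^T)$, and $G+G^T=\nu\nu^T$. Adding $\nu\nu^T$ to an antisymmetric matrix of even size does not change its determinant, because the adjugate is antisymmetric. Hence $Z^2=\det(2G)$. By Andr\'eief's formula,
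\[
Z^2=2^n\int_{\mu_1<\dots<\mu_n\le z}\Delta(\mu)\prod_lv(\mu_l)\,\det\Big(\int_{-\infty}^{\mu_l}\lambda^kv\,\D\lambda\Big)\,\D\mu .
\]
Insert Lemma \ref{le:dual}. The resulting weight $\Delta(\mu)^2\prod_le^{-\mu_l^2/2}$ is that of the GUE.
\end{proof}

\subsection{From characteristic polynomials to spikes}

\begin{proposition}\label{pro:finite}
Let $R\in\Sym_r$ be positive definite. For $\alpha\in\R^r$, $\delta\in\R$ and $K\in\Skew_{r+1}$ write
\[
\mathbf A=\begin{pmatrix}R&\alpha\\\alpha^T&\delta\end{pmatrix}+iK .
\]
Then
\begin{multline}\label{eq:finite}
\int_{R\pm B>0}\big(\det(R+B)\det(R-B)\big)^{m/2}e^{|B|^2/2}\,p_1(R+B)\,p_1(R-B)\,\D B\\
=\kappa\int_{\mathbf A>0}(\det\mathbf A)^m\,e^{|K|^2/2-|\alpha|^2-\delta^2/2}\,p_2(\mathbf A)\,\D\alpha\,\D\delta\,\D K .
\end{multline}
\end{proposition}

\begin{proof}
On the event $H_1\le z$, the product on the left of \eqref{eq:square} is the Gaussian integral
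\[
\kappa\int e^{-\tr(TX^TX)/2+\tr(H_1XX^T)/2}\,\D X
\]
over real $n\times r$ matrices $X$. Put $A=X^TX$. Completing the square in $H_1$ and using orthogonal invariance, we get
\[
\mathbb E\big[1_{H_1\le z}\,e^{\tr(H_1XX^T)/2}\big]=e^{\tr A^2/4}p_1(A).
\]
The image of $\D X$ is $\kappa(\det A)^{m/2}\D A$. The same argument applies to $H_2$, with complex $n\times(r+1)$ matrices. So the two expectations in \eqref{eq:square} are
\[
\kappa\int_{A>0}e^{-\tr TA/2}(\det A)^{m/2}e^{\tr A^2/4}p_1(A)\,\D A,\qquad
\kappa\int_{\mathbf A>0}e^{-\tr\Xi\mathbf A}(\det\mathbf A)^me^{\tr\mathbf A^2/2}p_2(\mathbf A)\,\D\mathbf A .
\]
Both converge absolutely because $c>z$.

In the square of the first integral, write the two variables as $R\pm B$. In the second, use
\[
\tr\Xi\mathbf A=\tr TR+2i\,b\cdot\alpha+(c+ib_0)\delta,\qquad
\tr\mathbf A^2=\tr R^2+2|\alpha|^2+\delta^2+|K|^2 .
\]
By \eqref{eq:avg}, $\mathcal I\big[e^{-\tr\Xi\mathbf A}\big]=e^{-\tr TR-2|\alpha|^2-\delta^2}$. Thus \eqref{eq:square} says that the two sides of \eqref{eq:finite}, multiplied by $e^{-c\tr R+\tr R^2/2}$, are integrable functions of $R$ whose Fourier transforms agree at every $S$ with simple spectrum. Such $S$ are dense, and both sides of \eqref{eq:finite} are continuous in $R$. Hence they are equal.
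\end{proof}

\section{Asymptotic analysis}\label{se:limit}

Fix $x$. Put $\varepsilon=n^{-1/3}$, $z=2\sqrt n+n^{-1/6}x$ and
\[
F_{\beta,n}(W)=p_\beta\big(\sqrt n(I-\varepsilon W)\big).
\]

\subsection{A tail bound}

\begin{lemma}\label{le:tail}
For every $L>0$ there are $C$ and $n_0$ with the following property. If $n\ge n_0$, $I-\varepsilon W\ge0$, and $W$ has an eigenvalue at most $-\theta$, where $\theta\ge0$, then $F_{\beta,n}(W)\le Ce^{-L\theta^2}$.
\end{lemma}

\begin{proof}
By monotonicity and invariance, $F_{\beta,n}(W)\le\mathbb P(H_\beta+ae_1e_1^T\le z)$ with $a=\sqrt n+n^{1/6}\theta$. Tridiagonalization fixes $e_1$ and turns $H_\beta$ into a matrix $\mathcal J$ with independent entries, $N(0,2/\beta)$ on the diagonal and $\chi_{\beta(n-k)}/\sqrt\beta$ in position $(k,k+1)$ \cite{DE}. The latter entry has mean at least $\sqrt{n-k-1}\ge\sqrt n-(k+1)/\sqrt n$.

Let $\Lambda=48L$ and $\ell=\lceil n^{1/3}/\Lambda\rceil$. Take the test vector $h_k=\max(0,1-(k-1)/\ell)$ and put
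\[
\mathcal Q=h^T(\mathcal J+ae_1e_1^T-z)h .
\]
Since $2\sum h_k^2-2\sum h_kh_{k+1}=1+1/\ell$, we have for large $n$
\[
\mathbb E\mathcal Q\ge a-\sqrt n\Big(1+\frac1\ell\Big)-\frac{2\ell(\ell+1)}{\sqrt n}-|x|n^{-1/6}\ell\ \ge\ n^{1/6}(\theta-C_1),
\]
where $C_1$ depends only on $L$ and $x$. As a function of the underlying independent standard Gaussians, $\mathcal Q$ is Lipschitz, with squared constant at most $6\ell\le12n^{1/3}/\Lambda$. Gaussian concentration gives $\mathbb P(\mathcal Q\le0)\le\exp(-2L(\theta-C_1)_+^2)$. Finally $(\theta-C_1)_+^2\ge\theta^2/2-C_1^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Fix $V$ and take $R=\sqrt n(I-\varepsilon V)$ in \eqref{eq:finite}. Divide both sides by $(\det R)^m$. Below, $C$ depends only on $r$ and $V$, and integrands are understood to vanish outside the domains in \eqref{eq:finite}.

For $B\in\Herm_r$ put $\widetilde B=\varepsilon(I-\varepsilon V)^{-1/2}B(I-\varepsilon V)^{-1/2}$ and
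\[
D_n(B)=1_{\|\widetilde B\|<1}\,\det(I-\widetilde B^2)^{m/2}\,e^{n^{1/3}|B|^2/2}.
\]
We have $|\widetilde B|^2=\varepsilon^2\big(|B|^2+2\varepsilon\tr VB^2+O(\varepsilon^2|B|^2)\big)$ and $\log\det(I-\widetilde B^2)\le-|\widetilde B|^2$. Since $m=\varepsilon^{-3}-r-1$, it follows that
\begin{equation}\label{eq:Dn}
D_n(B)\le e^{C|B|^2},\qquad D_n(B)\to e^{-\tr VB^2}.
\end{equation}

\emph{The left side.} After replacing $B$ by $-n^{1/6}B$, it is a constant multiple of
\[
\mathcal L_n=\int_{\Sym_r}D_n(B)\,F_{1,n}(V+B)\,F_{1,n}(V-B)\,\D B .
\]
One of $V\pm B$ has an eigenvalue at most $\|V\|-\|B\|$. By \eqref{eq:Dn} and Lemma \ref{le:tail} with $L$ large, the integrand has a Gaussian majorant. By Theorem \ref{thm:BV}, $\mathcal L_n$ converges to the left side of \eqref{eq:conv}, which is therefore finite.

\emph{The right side.} Replace $K$ by $-n^{1/6}K$ and put $\delta=\sqrt n+t$. Then $\mathbf A=\sqrt n(I-\varepsilon W_n)$, where
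\[
W_n=\widehat V+iK-n^{-1/6}\begin{pmatrix}0&\alpha\\\alpha^T&t\end{pmatrix},\qquad
K=\begin{pmatrix}K_0&k\\-k^T&0\end{pmatrix}.
\]
Let $G=R-in^{1/6}K_0$, $\zeta=\alpha-in^{1/6}k$ and $\rho=\zeta^*G^{-1}\zeta$. Then $\det\mathbf A=(\delta-\rho)\det G$. For $B=iK_0$ the spectrum of $\widetilde B$ is symmetric about $0$, so $\det G/\det R=\det(I-\widetilde B^2)^{1/2}$. Hence the right side of \eqref{eq:finite} is a constant multiple of
\[
\mathcal R_n=\int D_n(iK_0)\,\Omega_n\,F_{2,n}(W_n)\,\D\alpha\,\D t\,\D K,\qquad
\Omega_n=\Big(1+\frac{t-\rho}{\sqrt n}\Big)^m e^{n^{1/3}|k|^2-|\alpha|^2-\sqrt n\,t-t^2/2}.
\]
For fixed $\alpha,t,K$, expanding $G^{-1}=n^{-1/2}(I-\varepsilon(V+iK_0))^{-1}$ gives
\[
\sqrt n\,\rho=|\alpha|^2+n^{1/3}|k|^2+k^TVk+o(1).
\]
Consequently $\Omega_n\to\exp(-k^TVk-2|\alpha|^2-t^2)$.

To dominate $\Omega_n$, use $\rho\ge2\operatorname{Re}h^*\zeta-h^*Gh$, which holds for every vector $h$ because $G>0$. The choice $h=-in^{1/6}R^{-1}k$ gives
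\[
\rho\ge n^{1/3}k^TR^{-1}k\ge n^{-1/6}(1-C\varepsilon)|k|^2 .
\]
With $\log(1+s)\le s$, this yields $\Omega_n\le C\exp(C|k|^2-|\alpha|^2-t^2/4)$.

The matrix $W_n$ has an eigenvalue at most $-\|K\|+\|V\|+n^{-1/6}(|\alpha|+|t|)$. So for each $L$ and all large $n$, Lemma \ref{le:tail} bounds $F_{2,n}(W_n)$ by a constant times
\[
\exp\big(-L\|K\|^2/2+(|\alpha|^2+t^2)/8\big).
\]
For $L$ large we again have a Gaussian majorant. Note that $\tr VK_0K_0^T+k^TVk=\tr\widehat VKK^T$. Therefore $\mathcal R_n$ converges to a positive constant, depending only on $r$, times the right side of \eqref{eq:conv}.

\emph{The constant.} We have $\mathcal L_n=\kappa_n\mathcal R_n$ with $\kappa_n$ independent of $x$ and $V$. Both limits are positive for $V=I$ and $x$ large, so $\kappa_n$ converges. Thus \eqref{eq:conv} holds up to a factor that depends only on $r$. Take $V=I$ and let $x\to+\infty$. Both sides of \eqref{eq:conv} tend to $\pi^{r/2}(\pi/2)^{r(r-1)/4}$, so the factor is $1$. \qed

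\section{The Wronskian formula}\label{se:wr}

We begin with some bounds. By \eqref{eq:Baik}, $f(x,w)=F_2(x;w)/TW_2(x)$. Hence $0\le f\le1$, $f$ is nondecreasing in $w$, and $f\to1$ as $x\to+\infty$. By \eqref{eq:laxx}, $g\ge0$.

\begin{lemma}\label{le:fg}
For some $c_1>0$ we have $f,g=O(e^{-c_1|x|^{3/2}})$ as $x\to-\infty$, uniformly for $|w|\le|x|^{1/4}$. Moreover, for all $x$,
\[
0\le g\le f\le1\quad(w\ge0),\qquad 0\le f\le g\le e^{w^3/3-xw}\quad(w\le0).
\]
\end{lemma}

\begin{proof}
As $x\to-\infty$ we have $u=O(|x|^{1/2})$, and $u'=O(|x|)$ because $u'^2=u^4+xu^2+\int_x^\infty u^2$. So the matrix in \eqref{eq:laxw} is $O(|x|)$ for $|w|\le|x|^{1/4}$. Gronwall's inequality gives $f,g=O\big(E(x)e^{C|x|^{5/4}}\big)$, which proves the first claim.

By \eqref{eq:laxx}, $(f^2-g^2)_x=2wg^2$. Integrating from $-\infty$ shows that $f-g$ has the sign of $w$. The last bound follows from $g(x,w)=e^{w^3/3-xw}f(x,-w)$.
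\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h_\beta(W)=e^{-\beta\tr W^3/6}F_\beta(x;W)$. On $\Herm_{r+1}$ define $\mathcal H(W)=e^{(x+c)\tr W}h_2(W)$. By \eqref{eq:Baik} and the last identity in \eqref{eq:laxx},
\begin{equation}\label{eq:H}
\mathcal H(W)=TW_2(x)\frac{\det(\psi_k(w_a))_{a,k=0}^r}{\Delta(w)},\qquad \psi_k(w)=e^{cw}\,\p_x^kg(x,-w).
\end{equation}
By \eqref{eq:laxw} and \eqref{eq:laxx}, every derivative of $g$ is a combination of $f$ and $g$ with coefficients polynomial in $w$. Lemma \ref{le:fg} then shows that $\psi_k(w)\cosh(\theta w)$ is a Schwartz function for $0\le\theta<c$, locally uniformly in $x$. The Fourier transform of $\psi_k$ is
\[
\widehat\psi_k(\sigma)=\int e^{i\sigma w}\psi_k(w)\,\D w=\p_x^k\Psi(x,c+i\sigma).
\]
The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} gives, for Hermitian $\Theta$ with eigenvalues $\sigma_a$,
\begin{equation}\label{eq:HCIZ}
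\widehat{\mathcal H}(\Theta)=\int e^{i\tr\Theta W}\mathcal H(W)\,\D W=(-\pi i)^d\,TW_2(x)\frac{\det(\widehat\psi_k(\sigma_a))_{a,k=0}^r}{\Delta(\sigma)} .
\end{equation}
The constant can be read off from the case $\psi_k=w^ke^{-w^2/2}$.

Lebesgue measure on $\Herm_{r+1}$ has radial density proportional to $\Delta^2$. Hence $\mathcal H$ and $\widehat{\mathcal H}$ are both square integrable against every polynomial weight. A continuous function with this property is a Schwartz function. The same reasoning applies to $\mathcal H(W)\prod_a\cosh(\theta w_a)$, which again has the form \eqref{eq:H}. So $\mathcal H$ is a Schwartz function and decays exponentially.

For complex symmetric $T$ define
\begin{equation}\label{eq:U}
U(x,T)=\int_{\Sym_r}e^{\frac12\tr(xI+T)W}\,h_1(W)\,\D W .
\end{equation}
Since
\[
\tr(V+B)^3+\tr(V-B)^3=2\tr V^3+6\tr VB^2,\qquad \tr(\widehat V+iK)^3=\tr V^3+3\tr\widehat VKK^T,
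\]
Theorem \ref{thm:conv} states that $\int h_1(V+B)h_1(V-B)\,\D B=\int h_2(\widehat V+iK)\,\D K$. For real $T$, Tonelli's theorem therefore gives
\begin{equation}\label{eq:U2}
U(x,T)^2=2^d\iint e^{\tr(T-cI)V}\,\mathcal H(\widehat V+iK)\,\D K\,\D V .
\end{equation}
This is finite for $T$ near $cI$. Hence \eqref{eq:U} converges absolutely and is analytic whenever $\operatorname{Re}T$ is near $cI$, and \eqref{eq:U2} holds there too. In particular, $U(x,cI+iS)$ is real-analytic in $S$, it is positive at $S=0$, and its square is a Schwartz function of $S$.

The matrices $\widehat V+iK$ are exactly those $W\in\Herm_{r+1}$ for which the last column $(\alpha,\delta)$ of $\operatorname{Re}W$ vanishes. If $V$ is the upper $r\times r$ block of $\operatorname{Re}W$, then $\tr\widetilde SW=\tr SV+2b\cdot\alpha+b_0\delta$. Fourier inversion in $(\alpha,\delta)$ turns \eqref{eq:U2} into
\[
U(x,cI+iS)^2=\frac{2^d}{2\pi^{r+1}}\int\widehat{\mathcal H}(\widetilde S)\,\D b\,\D b_0 .
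\]
By \eqref{eq:HCIZ} and Lemma \ref{le:border}, the right side equals $TW_2(x)\,\mathcal W(x,S)$ when $S$ has simple spectrum.

Thus $U(x,cI+iS)/\sqrt{TW_2(x)}$ is the required square root. It is unique, because two real-analytic functions on $\Sym_r$ with the same square agree up to sign. It is rapidly decreasing and $h_1$ is continuous, so Fourier inversion of \eqref{eq:U} is valid at every $W$. The constant in the inversion formula is $(4\pi)^{-r}(2\pi)^{-(d-r)}=2^{-r}(2\pi)^{-d}$. This gives \eqref{eq:main}.
\end{proof}

\section{The rank one case}\label{se:one}

Let $r=1$. For $|\arg y|<\pi/4$ define
\begin{equation}\label{eq:phi}
\varphi(x,y)=U(x,y^2)\big/\sqrt{TW_2(x)} .
\end{equation}
Then \eqref{eq:one} is the case $r=1$ of \eqref{eq:main}. To prove Theorem \ref{thm:one}, it remains to show that this function has the other stated properties. A prime denotes $\p_x$, and $\Wr(a,b)=ab'-a'b$.

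Put
\[
\langle h\rangle_\pm=\int_{\pm w>0}|w|^{-1/2}e^{-y^2w}h(w)\,\D w,\qquad I_\pm=\langle g\rangle_\pm,\qquad K_\pm=\langle f\rangle_\pm .
\]
The matrix $\left(\begin{smallmatrix}v&ik\\-ik&0\end{smallmatrix}\right)$ has eigenvalues $w_0<0<w_1$ with $w_0+w_1=v$ and $w_0w_1=-k^2$. Counting both signs of $k$, the measure $\D v\,\D k$ becomes $(w_1-w_0)|w_0w_1|^{-1/2}\,\D w_0\,\D w_1$. Hence \eqref{eq:U2} and \eqref{eq:H} give
\begin{equation}\label{eq:phi2}
\varphi^2=2\,\Wr(I_+,I_-).
\end{equation}

\subsection{The Lax pair}

We first take $y>0$, so that $\varphi>0$ and $I_\pm>0$. The following computation is the same for both signs, and we drop the subscript. By \eqref{eq:laxx},
\[
K'=uI,\qquad I'=uK-\langle wg\rangle .
\]
Integration by parts gives $\langle wg_w\rangle=y^2\langle wg\rangle-I/2$. Using \eqref{eq:laxx} and then \eqref{eq:laxw}, we find
\[
\langle wg\rangle''=u^2\langle wg\rangle+\big\langle w\big((u'-wu)f+w^2g\big)\big\rangle
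=(x+y^2+2u^2)\langle wg\rangle-\tfrac12I .
\]
Substituting $\langle wg\rangle=uK-I'$ and $u''=xu+2u^3$, we obtain
\begin{equation}\label{eq:third}
I'''=(x+y^2+3u^2)I'+\big(\tfrac12+3uu'\big)I-y^2uK .
\end{equation}

Let $\mathcal V(y)=\frac14(x+y^2+2uy+3u^2)$, and define
\[
\mathcal A(y)=\begin{pmatrix}0&1\\\mathcal V(y)&0\end{pmatrix},\qquad
X=\begin{pmatrix}I&\frac12(I'-yK)\\[2pt]\frac12(I'+yK)&\frac12I''-\frac14(x+y^2+3u^2)I\end{pmatrix}.
\]
Comparing entries, the equations $K'=uI$ and \eqref{eq:third} give
\begin{equation}\label{eq:X}
X'=\mathcal A(y)X+X\mathcal A(-y)^T .
\end{equation}
Every solution of \eqref{eq:X} has the form $\Phi_yC\Phi_{-y}^T$, where $C$ is constant and $\Phi_{\pm y}$ are fundamental matrices for $\mathcal A(\pm y)$. In particular its determinant does not depend on $x$.

The entries of $X_\pm$ are combinations of $\langle w^kf\rangle_\pm$ and $\langle w^kg\rangle_\pm$, $k\le2$, with coefficients of polynomial growth as $x\to-\infty$. Split these integrals at $|w|=|x|^{1/4}$. Lemma \ref{le:fg} shows that they are $O(e^{-c_2|x|^{1/4}})$ for some $c_2>0$. Thus $X_\pm\to0$ as $x\to-\infty$, and so
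\[
\det X_+=\det X_-=\det(X_++X_-)=0\qquad\text{for all }x .
\]
The first two equalities show that
\[
X_\pm=\binom{p_\pm}{p_\pm'}\begin{pmatrix}\chi_\pm&\chi_\pm'\end{pmatrix},\qquad
p_\pm''=\mathcal V(y)p_\pm,\qquad \chi_\pm''=\mathcal V(-y)\chi_\pm .
\]
None of these four functions vanishes, since $p_\pm\chi_\pm=I_\pm>0$. The third equality becomes $\Wr(p_+,p_-)\,\Wr(\chi_+,\chi_-)=0$.

Suppose $\Wr(\chi_+,\chi_-)=0$. Then $(I_+'-yK_+)/I_+=(I_-'-yK_-)/I_-$, and by \eqref{eq:phi2}
\[
\frac{\varphi^2}{2I_+I_-}=\frac{I_-'}{I_-}-\frac{I_+'}{I_+}=y\Big(\frac{K_-}{I_-}-\frac{K_+}{I_+}\Big).
\]
The right side is at most $0$, because $K_-\le I_-$ and $K_+\ge I_+$ by Lemma \ref{le:fg}. This contradicts $\varphi>0$.

Hence we may take $p_+=p_-=p$. Now \eqref{eq:phi2} reads $\varphi^2=2p^2\,\Wr(\chi_+,\chi_-)$, and this Wronskian is constant in $x$. So $\varphi$ is a constant multiple of $p$, which proves \eqref{eq:schr} for $y>0$. We normalize so that $p=\varphi$ and $\Wr(\chi_+,\chi_-)=\frac12$.

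For the $y$ derivative, we have
\[
\p_yI_\pm=2y(I_\pm'-uK_\pm)=2(y-u)\varphi'\chi_\pm+2(y+u)\varphi\chi_\pm'
=\psi\,\chi_\pm+\varphi\,\widetilde\chi_\pm,
\]
where $\psi=2(y-u)\varphi'+u'\varphi$ and $\widetilde\chi_\pm=2(y+u)\chi_\pm'-u'\chi_\pm$. Differentiating \eqref{eq:phi2} gives
\[
\varphi\varphi_y=2\varphi\psi\,\Wr(\chi_+,\chi_-)+\varphi^2\big(\Wr(\widetilde\chi_+,\chi_-)+\Wr(\chi_+,\widetilde\chi_-)\big).
\]
The last bracket equals $2(y+u)\Wr(\chi_+,\chi_-)'$, which is zero. Hence $\varphi_y=\psi$, and this is \eqref{eq:schry}.

By \eqref{eq:schr} and \eqref{eq:schry}, the vector $(\varphi,\varphi_x)$ solves a linear system in $y$ with polynomial coefficients. It therefore extends to an entire function of $y$, and both equations persist. The extension agrees with \eqref{eq:phi} for $|\arg y|<\pi/4$, by analyticity.

\subsection{The boundary conditions}

For $y>0$ we have $\varphi\to0$ as $x\to-\infty$, by \eqref{eq:phi2} and the decay of $X_\pm$. For complex $y$ in the sector, \eqref{eq:U} gives $|\varphi(x,y)|\le\varphi(x,\sqrt{\operatorname{Re}y^2})$, so the same holds.

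Now let $x\to+\infty$, with $y$ in a compact subset of the sector. By \eqref{eq:laxx},
\[
I_-=\int_0^\infty w^{-1/2}e^{(x+y^2)w-w^3/3}f(x,w)\,\D w,
\]
and $I_-'$ is the same integral with $wf+ug$ in place of $f$. For $w\ge0$ we have $E(x)\le f\le1$ and $0\le g\le1$. Laplace's method gives
\[
I_-'\sim\sqrt\pi\,e^{\frac23x^{3/2}+y^2x^{1/2}},\qquad I_-\sim x^{-1/2}I_-' .
\]
For $w\ge0$, the inequality $g_x\le u-wg$ gives $g(x,w)\le e^{-wx/2}+\int_{x/2}^\infty u$. Also, for fixed $t$,
\[
g(x,t/x)=e^{t^3/(3x^3)-t}f(x,-t/x)\to e^{-t}.
\]
Therefore $I_+\sim\sqrt{\pi/x}$, and $I_+'=uK_+-\langle wg\rangle_+=O(x^{-3/2})$.

By \eqref{eq:phi2}, the ratio of $\varphi$ to the right side of the second condition in \eqref{eq:bc} has square tending to $1$, locally uniformly in $y$. The ratio is continuous in $y$ and positive for $y>0$, so it tends to $1$. This proves \eqref{eq:bc}.

For uniqueness, note that $\operatorname{Re}\mathcal V(y)>0$ on some half-line $(-\infty,x_0]$. There $|p|^2$ is convex for every solution $p$ of \eqref{eq:schr}. If $p(x_0)=0$ and $p\to0$ at $-\infty$, then $p\equiv0$. So the solutions that decay at $-\infty$ form a space of dimension one, and the condition at $+\infty$ fixes the scalar. This completes the proof of Theorem \ref{thm:one}. \qed

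\subsection{The Bloemendal--Vir\'ag equation}\label{se:PDE}

We end by showing how \eqref{eq:PDE} arises from the Lax pair. Differentiating \eqref{eq:schry} in $y$ and using \eqref{eq:schr} gives
\begin{align*}
\varphi_{yy}&=2\varphi_x+\big(4(y-u)^2\mathcal V(y)+2(y-u)u''+u'^2\big)\varphi\\
&=2\varphi_x+\big(y^4+xy^2+u'^2-xu^2-u^4\big)\varphi .
\end{align*}
Since $(\log TW_2)'=u'^2-xu^2-u^4$, the function $U=\sqrt{TW_2}\,\varphi$ satisfies
\[
U_{yy}=2U_x+(y^4+xy^2)U .
\]
In the variable $s=y^2/2$ this reads $2sU_{ss}+U_s=2U_x+(4s^2+2xs)U$. By \eqref{eq:U}, $U=\int e^{sw}H\,\D w$ with $H=e^{xw/2-w^3/6}F_1(x;w)$. Inverting the Laplace transform, we get
\[
H_x+2H_{ww}+\big((w^2-x)H\big)_w-\tfrac w2H=0,
\]
which is \eqref{eq:PDE} for $F_1$ with $\beta=1$.

\end{document}
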